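\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Universality of Ricci soliton subgroups]{Universality of Ricci soliton and Einstein subgroups of small codimension in Iwasawa groups}
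\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ricci soliton subgroups of codimension one in nilpotent Iwasawa groups are scarce. We prove that the opposite happens once the codimension may grow linearly with the rank, which is a vanishing fraction of the dimension. Up to scaling, every nilmanifold with an orthogonal positive grading is a totally geodesic subgroup and a Riemannian quotient of a Ricci soliton subgroup of codimension $O(m)$ in the nilpotent Iwasawa group of $SL_m(\R)/SO_m$. Likewise, every solvmanifold of Iwasawa type is totally geodesic in a homogeneous Einstein submanifold of codimension $O(m)$ in $SL_m(\R)/SO_m$. As a consequence, the totally geodesic subgroups of completely solvable Einstein solvmanifolds are exactly the solvmanifolds of Iwasawa type.
\end{abstract}

\subjclass[2020]{53C40, 53C35, 53C25, 53C30}
\keywords{Nilsoliton, Einstein solvmanifold, Iwasawa group, totally geodesic subgroup}
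\maketitle

\section{Introduction}\label{section:introduction}

After the proof of the Alekseevskii conjecture by B\"ohm and Lafuente~\cite{BL}, we know that homogeneous Einstein manifolds of negative scalar curvature are solvmanifolds. By the work of Heber~\cite{He} and Lauret~\cite{La01,La10,La11}, these are built from \emph{nilsolitons}, that is, from nilmanifolds whose Ricci operator is of the form
\[
\Ric=c\id+D
\]
for some $c<0$ and some derivation $D$ of the Lie algebra. Throughout this article, a \emph{nilmanifold} (respectively a \emph{solvmanifold}) is a simply connected nilpotent (respectively solvable) Lie group with a left invariant metric. What remains to be understood is how large the class of nilsolitons is, and which geometric restrictions the Einstein equation imposes on a solvmanifold (see the surveys~\cite{La09,JaS}).

Submanifold geometry offers one way to approach these questions. A symmetric space of non-compact type is isometric to the solvable part $AN$ of an Iwasawa decomposition of its isometry group. Tamaru~\cite{Ta} showed that the solvable parts of parabolic subgroups are Einstein subgroups of $AN$, a construction that Kerr and Payne~\cite{KP} have extended beyond symmetric spaces. Jablonski~\cite{JaE} proved that every completely solvable Einstein solvmanifold is, up to scaling, a subgroup of some $AN$ with the induced metric. Hence every nilsoliton is a subgroup of some nilpotent Iwasawa group $N$.

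On these grounds, Sanmart\'in-L\'opez~\cite{SL} proposed to study nilsolitons in order of increasing codimension in $N$, and he settled the case of codimension one. The answer is very rigid: if the rank is at least four, only nilradicals of Tamaru's examples occur. Similar rigidity is known for Ricci soliton subgroups of codimension one in $AN$~\cite{DST} and for Einstein hypersurfaces~\cite{NP}.

\emph{The purpose of this article is to show that this rigidity turns into universality while the codimension is still negligible compared with the dimension.} We need three definitions to make this precise.

A nilmanifold is \emph{graded} if its Lie algebra has a symmetric positive definite derivation. Examples are nilsolitons, nilradicals of parabolic subgroups, and two-step nilpotent groups with an arbitrary left invariant metric.

A solvmanifold is of \emph{Iwasawa type} (cf.~\cite{Wo}) if its Lie algebra is an orthogonal sum $\g{b}\oplus\g{l}$, where $\g{l}$ is the derived algebra, $\g{b}$ is abelian, $\ad(A)$ is symmetric for all $A\in\g{b}$, and $\ad(H)$ is positive definite on $\g{l}$ for some $H\in\g{b}$. We allow $\ad(A)=0$ for non-zero $A$, that is, we allow a Euclidean factor. The definition involves no curvature equation.

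Finally, a connected subgroup $L$ of a solvmanifold $S$ is a \emph{retract} if the orthogonal complement of its Lie algebra is an ideal. In that case $L$ is totally geodesic in $S$, and it is also the base of a Riemannian submersion $S\to L$ that is a group homomorphism.

We write $A_mN_m$ for the solvable Iwasawa group of $SL_m(\R)/SO_m$, so that $\dim N_m=m(m-1)/2$. Two groups are \emph{homothetic} if some isomorphism between them multiplies the metric by a constant.

\begin{MainTheorem}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Let $L$ be a graded nilmanifold. There is a constant $b$, depending only on $\dim L$, with the following property. For every sufficiently large $m$, the group $N_m$ has a Lie subgroup of codimension at most $bm$ that is a Ricci soliton with the induced metric and has a retract homothetic to $L$.\label{main:1}
\item Let $L$ be a solvmanifold of Iwasawa type. There is a constant $b$ with the following property. For every sufficiently large $m$, the group $A_mN_m$ has a Lie subgroup of codimension at most $bm$ that is Einstein, of negative scalar curvature, with the induced metric and has a totally geodesic subgroup homothetic to $L$.\label{main:2}
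\end{enumerate}
\end{MainTheorem}

Thus, the programme of~\cite{SL} meets every nilsoliton, and indeed every graded nilmanifold, at a codimension that is linear in the rank. The hypotheses on $L$ are necessary (Proposition~\ref{proposition:necessary}). Therefore the Main Theorem also solves two intrinsic problems. As far as we know, these consequences are new even without any control on the codimension.

\begin{corollary}\label{corollary:einstein}
A solvmanifold is homothetic to a totally geodesic subgroup of a completely solvable Einstein solvmanifold of negative scalar curvature if and only if it is of Iwasawa type.
\end{corollary}

\begin{corollary}\label{corollary:nilsoliton}
A nilmanifold is homothetic to a retract of a nilsoliton if and only if it is graded. In particular, every positively graded nilpotent Lie algebra is a semidirect factor of the Lie algebra of a nilsoliton.
\end{corollary}

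This contrasts with the behaviour of direct factors, which always inherit a nilsoliton metric~\cite{Ni11}. For instance, only finitely many free nilpotent Lie algebras of step at least three admit a nilsoliton metric~\cite{Ni08}, whereas Corollary~\ref{corollary:nilsoliton} applies to all of them. If one only asks for a quotient, no hypothesis is needed at all.

\begin{corollary}\label{corollary:quotient}
For every nilmanifold $L$ there is a constant $b$ such that, for all large $m$, $L$ is homothetic to a Riemannian quotient of a Ricci soliton subgroup of $N_m$ of codimension at most $bm$.
\end{corollary}

\begin{remark}
Totally geodesic submanifolds of symmetric spaces are symmetric. Corollary~\ref{corollary:einstein} says that the totally geodesic subgroups of Einstein solvmanifolds retain no trace of the Einstein equation. For example, the metric $dt^2+e^{2t}dx^2+e^{2\sqrt2\,t}dy^2$ occurs, although the eigenvalues of the derivation $D$ of a nilsoliton have rational ratios~\cite{He}.

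The corollary also transfers to Einstein solvmanifolds any phenomenon that passes from a totally geodesic submanifold to the ambient space. Take the extension of the Heisenberg group by a small multiple of its grading derivation. It is locally close to the product of that group with a line, and so it has conjugate points. Hence there are homogeneous Einstein manifolds of negative scalar curvature with conjugate points.
\end{remark}

We do not try to optimize the constant $b$. The converse in Corollary~\ref{corollary:einstein} concerns subgroups; we do not discuss other totally geodesic submanifolds.

Let us describe the proof. Since we may rescale $L$, we can regard its Lie bracket as a small perturbation of the abelian one. We therefore start from an explicit representation of an abelian Lie algebra $\g{m}$ that contains the vector space $\g{l}$ underlying the Lie algebra of $L$. It solves a limiting form of the soliton equation, and it is designed to have two further properties: it deforms together with the bracket of $\g{l}$, and all its relevant symmetries survive the deformation. The implicit function theorem then produces exact solutions. Finally, we couple these solutions to a large group of unitriangular matrices, which accounts for almost all the dimension of $N_m$.

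Several ingredients have a history. The reduction of the soliton equation to a linear problem in a suitable basis is due to Payne~\cite{Pa} and Nikolayevsky~\cite{Ni11}. The operator $\Theta$ below is King's moment map for representations of quivers~\cite{Ki}. Quivers and ordered sets have been used to construct nilsolitons in~\cite{MT,ZZ}. The affine representation attached to an invertible derivation is classical~\cite{Sc}, and the idea of conjugating a representation in order to prescribe the induced metric comes from~\cite{JaE}.

The article is structured as follows. Section~\ref{section:preliminaries} collects curvature formulas and proves the necessity of the hypotheses. The abelian model is constructed in Section~\ref{section:model} and deformed in Section~\ref{section:deformation}. In Section~\ref{section:ricci} we obtain Ricci soliton subgroups of $N_m$ from the deformed model. Section~\ref{section:main} contains the proofs of the Main Theorem and its corollaries.

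\section{Preliminaries}\label{section:preliminaries}

We work with metric Lie algebras, and we use the inner product $\tr(XY^t)$ on spaces of linear maps. The Lie algebra $\g{a}_m$ of $A_m$ consists of the traceless diagonal matrices, and the Lie algebra $\g{n}_m$ of $N_m$ consists of the strictly upper triangular ones. We scale the symmetric metric so that $\g{a}_m\perp\g{n}_m$ and
\begin{equation}\label{eq:ambient}
|A|^2=2\tr A^2\quad(A\in\g{a}_m),\qquad |X|^2=\tr(XX^t)\quad(X\in\g{n}_m).
\end{equation}

The Levi-Civita connection of a metric Lie algebra is given by
\begin{equation}\label{eq:koszul}
2\langle\nabla_XY,Z\rangle=\langle[X,Y],Z\rangle-\langle[Y,Z],X\rangle+\langle[Z,X],Y\rangle .
\end{equation}
In particular, retracts are totally geodesic. If the algebra is nilpotent and $\{x_i\}$ is an orthonormal basis, then
\begin{equation}\label{eq:ricci}
\langle\Ric X,Y\rangle=-\frac12\sum_i\langle[X,x_i],[Y,x_i]\rangle+\frac14\sum_{i,j}\langle[x_i,x_j],X\rangle\langle[x_i,x_j],Y\rangle .
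\end{equation}
Let $B$ be a symmetric derivation. Taking a basis of eigenvectors of $B$ in~\eqref{eq:ricci}, one obtains
\begin{equation}\label{eq:orthogonal}
[\Ric,B]=0\qquad\text{and}\qquad\tr(\Ric B)=0 .
\end{equation}

Let $\g{m}$ and $T$ be Euclidean vector spaces, $\{x_i\}$ an orthonormal basis of $\g{m}$, and $\sigma\colon\g{m}\to\End(T)$ a linear map. We define symmetric endomorphisms $Q_\sigma$ of $\g{m}$ and $\Theta_\sigma$ of $T$ by
\[
\langle Q_\sigma X,Y\rangle=\tr\bigl(\sigma(X)\sigma(Y)^t\bigr),\qquad
\Theta_\sigma=\sum_i[\sigma(x_i),\sigma(x_i)^t].
\]
A pair $E=(B,C)$ of symmetric endomorphisms of $\g{m}$ and $T$ acts on such maps by
\[
(E\cdot\sigma)(X)=[C,\sigma(X)]-\sigma(BX).
\]
This action is self-adjoint, and
\begin{equation}\label{eq:moment}
\langle E\cdot\sigma,\sigma\rangle=\tr(C\Theta_\sigma)-\tr(BQ_\sigma).
\end{equation}
Suppose that $\lambda$ is a Lie bracket on $\g{m}$ and that $\sigma$ is a representation. We say that $E$ is a \emph{derivation of $(\lambda,\sigma)$} if $B$ is a derivation of $\lambda$ and $E\cdot\sigma=0$. Equivalently, $B\oplus C$ is a derivation of the semidirect product $\g{m}\ltimes T$, in which $T$ is an abelian ideal orthogonal to $\g{m}$.

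\begin{lemma}\label{lemma:semidirect}
If $\g{m}\ltimes T$ is nilpotent, then its Ricci operator is
\[
\bigl(\Ric_\lambda-\tfrac12Q_\sigma\bigr)\oplus\tfrac12\Theta_\sigma ,
\]
where $\Ric_\lambda$ is the Ricci operator of $(\g{m},\lambda)$. For every derivation $(B,C)$ of $(\lambda,\sigma)$, $B$ commutes with $\Ric_\lambda$ and $Q_\sigma$, and $C$ commutes with $\Theta_\sigma$.
\end{lemma}

\begin{proof}
The formula is~\eqref{eq:ricci} in a basis adapted to $\g{m}\oplus T$. The second assertion follows by applying~\eqref{eq:orthogonal} to $\g{m}$ and to $\g{m}\ltimes T$.
\end{proof}

If $\Delta$ is an invertible derivation of a Lie algebra, then $\Lambda(X)=\Delta^{-1}\ad(X)\Delta$ is a representation, and the Leibniz rule gives
\begin{equation}\label{eq:affine}
\Lambda(X)Y-\Lambda(Y)X=[X,Y].
\end{equation}

We will use the following known results.

\begin{theorem}[{\cite[Section~4]{He}, \cite{La10}, \cite[Proposition~4.3 and Theorem~4.8]{La11}}]\label{theorem:known}
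\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Let $\g{s}$ be a nilsoliton with $\Ric=c\id+D$ and $c<0$. Then $D$ is positive definite. Let $\g{e}$ be an abelian algebra of symmetric derivations of $\g{s}$ containing $D$. Then $\g{e}\ltimes\g{s}$, with $\g{e}\perp\g{s}$ and $|E|^2=|c|^{-1}\tr E^2$ for $E\in\g{e}$, is Einstein with Einstein constant $c$.\label{theorem:known:1}
\item Every completely solvable Einstein solvmanifold of negative scalar curvature is of Iwasawa type.\label{theorem:known:2}
\end{enumerate}
\end{theorem}

\begin{proposition}\label{proposition:necessary}
A retract of a graded nilmanifold is graded. A totally geodesic subgroup of a solvmanifold of Iwasawa type is of Iwasawa type.
\end{proposition}

\begin{proof}
The orthogonal projection $P$ onto a retract $\g{h}$ is a homomorphism. So, if $D$ is a symmetric positive definite derivation of the ambient algebra, then $PD|_{\g{h}}$ is one of $\g{h}$.

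Now let $\g{h}$ be a totally geodesic subalgebra of $\g{b}\oplus\g{l}$, and let $\ad(H)$, $H\in\g{b}$, be positive definite on $\g{l}$. Put $\g{l}'=[\g{h},\g{h}]\subset\g{l}$, and let $\g{b}'$ be its orthogonal complement in $\g{h}$. By~\eqref{eq:koszul},
\[
\langle\nabla_XX,Y\rangle=\langle[Y,X],X\rangle .
\]
If $X\in\g{b}'$, this shows that $\nabla_XX$ is orthogonal to $\g{h}$, and hence zero. Then $\langle[H,X],X\rangle=0$, which forces $X\in\g{b}$. Thus $\g{b}'\subset\g{b}$ is abelian and acts by symmetric operators. The orthogonal projection $H'$ of $H$ onto $\g{h}$ lies in $\g{b}'$. For non-zero $X\in\g{l}'$ we have
\[
\langle[H',X],X\rangle=\langle\nabla_XX,H'\rangle=\langle\nabla_XX,H\rangle=\langle[H,X],X\rangle>0.\qedhere
\]
\end{proof}

\section{The abelian model}\label{section:model}

Let $(\g{l},\mu)$ be a nilpotent metric Lie algebra of dimension $n\geq1$, with an orthonormal basis $e_1,\dots,e_n$. Let $\g{t}$ be the space of those derivations of $\mu$ that are diagonal in this basis, and assume that $\g{t}$ contains a positive definite element. The space $\g{t}$ is defined by the equations $t_\alpha+t_\beta=t_\gamma$, one for each triple such that
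\begin{equation}\label{eq:triples}
\alpha<\beta\qquad\text{and}\qquad\langle\mu(e_\alpha,e_\beta),e_\gamma\rangle\neq0 .
\end{equation}
Hence its rational points are dense. We fix $d=\diag(d_1,\dots,d_n)\in\g{t}$ such that each $d_\alpha$ is a positive integer multiple of $4n$. The construction in this section depends only on $d$ and on the set of triples~\eqref{eq:triples}.

We describe representations by \emph{diagrams}. A diagram consists of vertices and arrows, and each arrow has a label and a positive weight. The labels are an orthonormal basis of a space $\g{m}$, and the vertices are an orthonormal basis of a space on which $\g{m}$ acts. A label $x$ sends a vertex $u$ to $\sqrt{\omega}\,u'$ if there is an arrow $u\to u'$ with label $x$ and weight $\omega$, and to zero if no arrow with label $x$ leaves $u$.

In our diagrams two vertices are joined by at most one arrow, and arrows with the same label have different tails and different heads. Consequently $Q$ and $\Theta$ are diagonal. The entry of $Q$ at a label is the total weight of its arrows. The entry $\Theta(u)$ at a vertex $u$ is the weight entering $u$ minus the weight leaving $u$.

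\smallskip
\emph{The main diagram $T_0$.} Put $\theta_j=d_j$ for $1\le j\leq n$, and choose further numbers $\theta_{n+1},\dots,\theta_{n'}$ such that
\begin{equation}\label{eq:thresholds}
\#\{j\leq n':\theta_j<d_\alpha\}=d_\alpha-2n-2\qquad\text{for every }\alpha .
\end{equation}
This is possible because the number $d_\alpha-2n-2-\#\{j\leq n:d_j<d_\alpha\}$ of additional $\theta_j$ required below $d_\alpha$ is non-negative and increases with $d_\alpha$. The vertices of $T_0$ are $v_0$, $v_\alpha$, $z_\alpha$, $z'_\alpha$ $(1\leq\alpha\leq n)$, $p_j$ $(1\leq j\leq n')$ and some leaves. The arrows are:
\begin{enumerate}[(a)]
\item $v_0\to v_\alpha$, with label $e_\alpha$ and weight $1$;
\item $p_\alpha\to v_\alpha$, with label $y_\alpha$ and weight $1/2$;
\item $p_j\to v_\alpha$, with label $w_{j\alpha}$ and weight $1$, whenever $\theta_j<d_\alpha$;
\item $v_0\to z_\alpha$ and $p_\alpha\to z'_\alpha$ with label $s_\alpha$, and $v_0\to z'_\alpha$ and $p_\alpha\to z_\alpha$ with label $s'_\alpha$, all four of weight $1/2$;
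\item one arrow of weight $1/2$ leaving $v_0$, and $2n-1-\#\{\beta:d_\beta>d_\alpha\}$ arrows of weight $1$ leaving each $p_\alpha$. Each of these has its own label and ends at its own leaf.
\end{enumerate}
Let $\g{m}$ be the span of all these labels. It contains $\g{l}$ as a Euclidean subspace and acts faithfully on $T_0$. Every arrow goes from a source to a sink, so the labels commute. Using~\eqref{eq:thresholds}, we find
\[
\Theta(v_0)=\Theta(p_\alpha)=-2n-\tfrac12,\qquad
\Theta(v_\alpha)=d_\alpha-2n-\tfrac12,\qquad
\Theta(z_\alpha)=\Theta(z'_\alpha)=1 .
\]
Therefore the increase of $\Theta$ along an arrow depends only on its label $x$. We denote it by $\Delta(x)$. It is a positive rational number, and
\begin{equation}\label{eq:Delta}
\Delta(e_\alpha)=\Delta(y_\alpha)=d_\alpha,\qquad\Delta(w_{j\alpha})=d_\alpha\quad\text{if }j\leq n .
\end{equation}
Every label has total weight $1$, except for the $y_\alpha$ and the label of the leaf at $v_0$, which have total weight $1/2$. We call these labels \emph{light}. Only light labels appear in the remaining diagrams.

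\smallskip
\emph{Squares.} For each triple~\eqref{eq:triples} take four vertices $u,u_\alpha,u_\beta,u_\gamma$ and the arrows
\begin{itemize}
\item $u\to u_\alpha$ and $u_\beta\to u_\gamma$, with label $y_\alpha$ and weight $(d_\alpha-1)/2$;
\item $u\to u_\beta$ and $u_\alpha\to u_\gamma$, with label $y_\beta$ and weight $(d_\beta-1)/2$;
\item $u\to u_\gamma$, with label $y_\gamma$ and weight $1$.
\end{itemize}
These labels commute. As $d_\gamma=d_\alpha+d_\beta$, the values of $\Theta$ at $u,u_\alpha,u_\beta,u_\gamma$ are
\[
-\frac{d_\gamma}2,\qquad\frac{d_\alpha-d_\beta}2,\qquad\frac{d_\beta-d_\alpha}2,\qquad\frac{d_\gamma}2 .
\]
So $\Theta$ increases by $\Delta(x)$ along every arrow with label $x$.

\smallskip
\emph{Segments.} For each light label $x$ take two vertices and one arrow with label $x$ and weight $\Delta(x)/2$. Again $\Theta$ increases by $\Delta(x)$ along it.

\smallskip
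Denote the squares and segments by $T_s$, $s\geq1$. Give $T_0$ multiplicity $1$. Give the squares positive rational multiplicities so small that every light label still has total weight less than $1$. Then give the segments the positive rational multiplicities that bring these total weights to exactly $1$. Multiply all multiplicities by a common denominator, obtaining integers $n_s$, and divide all weights by that denominator. We get a representation $\rho$ of the abelian Lie algebra $\g{m}$ on $T=\bigoplus_sT_s^{\oplus n_s}$.

All endomorphisms of $T$ in this section and the next are of the form $C=\bigoplus_sC_s^{\oplus n_s}$ with $C_s\in\End(T_s)$. Let $\Dd$ be the space of pairs $\delta=(\delta_{\g{m}},\delta_T)$ of diagonal matrices such that $\delta\cdot\rho=0$. This condition means that $\delta(u')-\delta(u)=\delta(x)$ for every arrow $u\to u'$ with label $x$. After dividing $\Delta$ by the same denominator, we have proved the following.

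\begin{proposition}\label{proposition:model}
We have $Q_\rho=\id$, and $\delta^0=(\Delta,\Theta_\rho)$ belongs to $\Dd$. The matrix $\Delta$ is positive definite, and $\Delta|_{\g{l}}$ is a positive multiple of $d$.
\end{proposition}

The arrows (a) carry the action of $\g{l}$, and the arrows (c) and (e) balance the vertices. The role of (b), (d) and the squares is to force the next lemma.

\begin{lemma}\label{lemma:restriction}
Restriction to $\g{l}$ maps $\Dd$ onto $\g{t}$.
\end{lemma}

\begin{proof}
Let $\delta\in\Dd$. The arrows (d) give
\[
\delta(v_0)+\delta(s_\alpha)=\delta(p_\alpha)+\delta(s'_\alpha),\qquad
\delta(v_0)+\delta(s'_\alpha)=\delta(p_\alpha)+\delta(s_\alpha),
\]
so $\delta(p_\alpha)=\delta(v_0)$. Then (a) and (b) give $\delta(y_\alpha)=\delta(e_\alpha)$. The squares give $\delta(y_\alpha)+\delta(y_\beta)=\delta(y_\gamma)$ for every triple~\eqref{eq:triples}. Hence $\delta|_{\g{l}}\in\g{t}$.

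Conversely, let $t\in\g{t}$. Assign the value $t_\alpha$ to $v_\alpha$, $e_\alpha$, $y_\alpha$ and $w_{j\alpha}$, and the value $0$ to all other labels and all other vertices of $T_0$. Assign $0,t_\alpha,t_\beta,t_\gamma$ to the vertices of each square. On each segment assign $0$ to the tail and the value of the label to the head. This defines an element of $\Dd$ that extends $t$.
\end{proof}

Let $V\subset T_0$ be the span of $v_1,\dots,v_n$. Let $\g{w}_j$ be the span of the labels of type (b) or (c) that leave $p_j$, and let $\g{c}$ be the span of the labels of type (d) or (e). By the \emph{blocks} of $\g{m}$ we mean $\g{l}$, the spaces $\g{w}_j$, and the lines spanned by the labels in $\g{c}$. By the \emph{blocks} of $T$ we mean $V$ and the lines spanned by all other vertices.

Let $\Ee$ be the space of pairs $E=(B,C)$ of symmetric endomorphisms that commute with $\Dd$ and preserve all blocks. Note that $\Dd\subset\Ee$. Since $B$ commutes with $\Delta$, it follows from~\eqref{eq:Delta} that each $y_\alpha$ is an eigenvector of $B$. So all light labels are eigenvectors of $B$.

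\begin{lemma}\label{lemma:kernel}
If $E\in\Ee$ and $E\cdot\rho=0$, then $E\in\Dd$.
\end{lemma}

\begin{proof}
The vector $v_\alpha$ is proportional to $\rho(y_\alpha)p_\alpha$, where $y_\alpha$ and $p_\alpha$ are eigenvectors of $B$ and $C$. Since $E\cdot\rho=0$, it is an eigenvector of $C$. Thus $C$ is diagonal.

Let $x$ be one of the labels $e_\alpha$, $w_{j\alpha}$. It appears on a single arrow, so $\rho(Bx)=[C,\rho(x)]$ is a multiple of $\rho(x)$. As $\rho$ is injective, $x$ is an eigenvector of $B$. The remaining labels are already known to be eigenvectors, so $B$ is diagonal.
\end{proof}

\section{Deformation of the model}\label{section:deformation}

We now switch on the Lie bracket of $\g{l}$. Let $\nu$ be any Lie bracket on $\g{l}$ for which $\g{t}$ consists of derivations. Identify $V$ with $\g{l}$ by $v_\alpha\leftrightarrow e_\alpha$. For $X\in\g{l}$, let $\Lambda_\nu(X)$ act as $d^{-1}\circ\nu(X,\cdot)\circ d$ on each copy of $V$, and as zero on the other vertices. Put
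\[
\rho_\nu(X)=\rho(X)+\Lambda_\nu(X)\quad(X\in\g{l}),\qquad\rho_\nu(X)=\rho(X)\quad(X\perp\g{l}).
\]

\begin{lemma}\label{lemma:bracket}
There is a unique Lie bracket $\lambda_\nu$ on $\g{m}$ for which $\rho_\nu$ is a representation. It depends linearly on $\nu$ and restricts to $\nu$ on $\g{l}$. The subspace $\g{l}^\perp$ is an abelian ideal, each $\g{w}_j$ is an ideal, and $\g{c}$ is central. Every element of $\Dd$ is a derivation of $(\lambda_\nu,\rho_\nu)$.
\end{lemma}

\begin{proof}
Consider first $T_0$, on which $\rho_\nu$ is injective. For $X,Y\in\g{l}$ we have $[\rho_\nu(X),\rho_\nu(Y)]=\rho_\nu(\nu(X,Y))$. This holds on $V$ because $\Lambda_\nu$ is a representation, and on $v_0$ by~\eqref{eq:affine}. Both sides vanish on the other vertices.

For $W\in\g{w}_j$ we have $[\rho_\nu(X),\rho(W)]=\Lambda_\nu(X)\rho(W)$. Since $\Lambda_\nu(X)$ sends $v_\alpha$ into the span of those $v_\beta$ with $d_\beta>d_\alpha$, this is a combination of the maps $\rho(w_{j\beta})$. All other commutators vanish. This defines $\lambda_\nu$, with the stated structure.

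The image of $\lambda_\nu$ lies in the span of the labels $e_\alpha$ and $w_{j\alpha}$, which act trivially on $T_s$ for $s\geq1$. As the light labels commute on $T_s$, the map $\rho_\nu$ is a representation there as well.

Let $\delta\in\Dd$. On $V$ we have $\delta_T=\delta|_{\g{l}}+\delta(v_0)\id$, and $\delta|_{\g{l}}\in\g{t}$ by Lemma~\ref{lemma:restriction}. Hence $[\delta_T,\Lambda_\nu(X)]=\Lambda_\nu(\delta_{\g{m}}X)$, and so $\delta\cdot\rho_\nu=0$. Since $\rho_\nu$ is injective, $\delta_{\g{m}}$ is a derivation of $\lambda_\nu$.
\end{proof}

Let $E=(B,C)\in\Ee$ and $\varepsilon\in\R$. By Lemma~\ref{lemma:restriction}, $B|_{\g{l}}$ commutes with $\g{t}$. So we may apply Lemma~\ref{lemma:bracket} to $\nu=\varepsilon\,e^{-B}\mu(e^B\cdot,e^B\cdot)$ and define
\begin{equation}\label{eq:family}
\lambda=e^B\lambda_\nu(e^{-B}\cdot,e^{-B}\cdot),\qquad\sigma(X)=e^C\rho_\nu(e^{-B}X)e^{-C}.
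\end{equation}
The choice of $\nu$ ensures that $\lambda$ restricts to exactly $\varepsilon\mu$ on $\g{l}$. The bracket $\lambda$ has the same ideals as $\lambda_\nu$ listed in Lemma~\ref{lemma:bracket}, and $\Dd$ consists of derivations of $(\lambda,\sigma)$. Since $\delta^0\in\Dd$ and $\Delta$ is positive definite, $\g{m}\ltimes T$ is nilpotent.

\begin{lemma}\label{lemma:closed}
The pairs $(\Ric_\lambda,0)$ and $(Q_\sigma,\Theta_\sigma)$ belong to $\Ee$.
\end{lemma}

\begin{proof}
They commute with $\Dd$ by Lemma~\ref{lemma:semidirect}. The same lemma, applied to $\g{m}=\g{l}\ltimes\g{l}^\perp$, shows that $\Ric_\lambda$ preserves $\g{l}$ and each $\g{w}_j$, and that it vanishes on $\g{c}$.

On $T_0$ we have
\[
\sigma(\g{l})\subset\Hom(\R v_0\oplus V,V),\qquad\sigma(\g{w}_j)\subset\Hom(\R p_j,V).
\]
If $x$ is a label in $\g{c}$, then the matrices $\sigma(x)$ and $\rho(x)$ have their non-zero entries in the same positions. The same holds on $T_s$, $s\geq1$, for every label $x$, because the light labels are eigenvectors of $B$.

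It follows that $\sigma$ maps different blocks to orthogonal subspaces, so $Q_\sigma$ preserves the blocks. It also follows that $\Theta_\sigma$ preserves $\R v_0\oplus V$ and the line spanned by any other vertex. Finally, $\Theta_\sigma$ commutes with $\Theta_\rho$, which is negative on $v_0$ and positive on $V$. So it preserves $\R v_0$ and $V$.
\end{proof}

\begin{proposition}\label{proposition:solution}
There are $E\in\Ee$ and $\delta\in\Dd$, depending smoothly on $(\tau,\varepsilon)$ near $(0,0)$ and equal to $0$ and $\delta^0$ at $(0,0)$, such that the pair~\eqref{eq:family} satisfies
\begin{equation}\label{eq:system}
Q_\sigma=\id-\tau\,(\id+\delta_{\g{m}}-2\Ric_\lambda),\qquad\Theta_\sigma=\delta_T .
\end{equation}
Moreover $|\lambda|=O(|\varepsilon|)$, and for $\tau\geq0$ the element $\delta$ does not depend on $\varepsilon$.
\end{proposition}

\begin{proof}
Let $\Ee_0$ be the orthogonal complement of $\Dd$ in $\Ee$. By Lemma~\ref{lemma:closed}, the formula
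\[
\Psi(E,\delta,\tau,\varepsilon)=\bigl(\id-Q_\sigma-\tau(\id+\delta_{\g{m}}-2\Ric_\lambda),\ \Theta_\sigma-\delta_T\bigr)
\]
defines a smooth map $\Ee_0\times\Dd\times\R^2\to\Ee$. It vanishes at $(0,\delta^0,0,0)$ by Proposition~\ref{proposition:model}.

For $\varepsilon=0$ we have $\nu=0$, so the derivative of $\sigma$ at $E=0$ in a direction $\dot E$ is $\dot E\cdot\rho$. By~\eqref{eq:moment}, the differential of $\Psi$ at $(0,\delta^0,0,0)$ with respect to $(E,\delta)$ satisfies
\[
\bigl\langle d\Psi(\dot E,\dot\delta),E'\bigr\rangle=2\langle\dot E\cdot\rho,E'\cdot\rho\rangle-\tr(\dot\delta_TC')
\qquad\text{for all }E'=(B',C')\in\Ee .
\]
Suppose that $d\Psi(\dot E,\dot\delta)=0$. Taking $E'=\dot\delta$ gives $\dot\delta_T=0$, and then $\dot\delta=0$ because $\rho$ is injective. Taking $E'=\dot E$ gives $\dot E\cdot\rho=0$, and then $\dot E=0$ by Lemma~\ref{lemma:kernel}. Since $\dim\Ee_0+\dim\Dd=\dim\Ee$, this differential is an isomorphism, and the implicit function theorem gives the solution. The estimate for $\lambda$ follows from the linearity of $\lambda_\nu$ in $\nu$.

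Finally, take the inner product of $\Psi=0$ with $\delta'\in\Dd$. By~\eqref{eq:orthogonal} and~\eqref{eq:moment},
\[
\tau\tr(\delta_{\g{m}}\delta'_{\g{m}})+\tr(\delta_T\delta'_T)=(1-\tau)\tr\delta'_{\g{m}} .
\]
For $\tau\geq0$ the left-hand side is an inner product on $\Dd$. So these equations determine $\delta$, and they do not involve $\varepsilon$.
\end{proof}

\section{The Ricci operator of $S$ and its embedding}\label{section:ricci}

We will apply the results of this section both to one model and to a direct sum of models, so we list what we use. Let $\g{m}$ and $T$ be Euclidean spaces with fixed orthonormal bases. Let $\Dd$ be a space of pairs of diagonal matrices that contains $(0,\id)$ and an element $\delta^0$ with $\Delta=\delta^0_{\g{m}}$ positive definite. Assume that for each large integer $\kappa$ we are given a Lie bracket $\lambda$ on $\g{m}$, a representation $\sigma$ on $T$ and an element $\delta\in\Dd$ such that:
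\begin{enumerate}[(H1)]
\item $\Dd$ consists of derivations of $(\lambda,\sigma)$;
\item equations~\eqref{eq:system} hold with $\tau=1/\kappa$;
\item $\delta\to\delta^0$ and $\sqrt\kappa\,\lambda\to0$ as $\kappa\to\infty$.
\end{enumerate}

Put $r=\dim T$ and $k=\kappa-r-1$. We regard $\g{n}_k$ as acting on the first $k$ coordinates of $\R^\kappa$, and we define
\[
\g{s}=(\g{m}\oplus\g{n}_k)\ltimes\Hom(\R^\kappa,T),\qquad[X+Y,Z]=\sigma(X)Z-ZY,
\]
for $X\in\g{m}$, $Y\in\g{n}_k$ and $Z\in\Hom(\R^\kappa,T)$. The three summands are declared orthogonal. Let $h_0$ be the diagonal $\kappa\times\kappa$ matrix whose $i$-th entry is $(k+1)/2-i$ for $i\leq k$ and $0$ for $i>k$.

A triple $E=(E_{\g{m}},E_T,h)$ with $(E_{\g{m}},E_T)\in\Dd$ and $h\in\R h_0$ defines a symmetric derivation of $\g{s}$ by
\[
E(X+Y+Z)=E_{\g{m}}X+[h,Y]+E_TZ-Zh .
\]
These derivations commute with each other. Since $\tr h=0$ and $k+r=\kappa-1$, their traces on $\g{s}$ satisfy
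\begin{equation}\label{eq:norm}
\tr_{\g{s}}E^2=|E_{\g{m}}|^2+\kappa|E_T|^2+(\kappa-1)|h|^2 .
\end{equation}

\begin{proposition}\label{proposition:soliton}
The Ricci operator of $\g{s}$ is $c\id+D$, where
\[
c=-\frac{\kappa-1}{2},\qquad D=\Bigl(\tfrac12\delta_{\g{m}},\ \tfrac12\delta_T+\tfrac{\kappa-1}{2}\id,\ h_0\Bigr).
\]
In particular, $\g{s}$ is a nilsoliton.
\end{proposition}

\begin{proof}
Let $Y_{ij}$, $i<j$, be the matrix units of $\g{n}_k$. By~\eqref{eq:ricci}, $Y_{ij}$ is an eigenvector of the Ricci operator of $\g{n}_k$ with eigenvalue
\[
\tfrac12\bigl((j-i-1)-(k-j)-(i-1)\bigr)=j-i-\tfrac k2 .
\]
So this operator is $-\frac k2\id+\ad(h_0)$. Moreover, $\sum_{i<j}[Y_{ij},Y_{ij}^t]=2h_0$.

We apply Lemma~\ref{lemma:semidirect} to the representation of $\g{m}\oplus\g{n}_k$ on $\Hom(\R^\kappa,T)$. Its operator $Q$ is $\kappa Q_\sigma\oplus r\id$, as the mixed terms are multiples of $\tr Y=0$. Its operator $\Theta$ is $Z\mapsto\Theta_\sigma Z-2Zh_0$. Using~\eqref{eq:system}, we obtain
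\begin{align*}
\Ric|_{\g{m}}&=\Ric_\lambda-\tfrac\kappa2Q_\sigma=c\id+\tfrac12\delta_{\g{m}},\\
\Ric|_{\g{n}_k}&=-\tfrac{k+r}{2}\id+\ad(h_0)=c\id+\ad(h_0),\\
\Ric Z&=\tfrac12\delta_TZ-Zh_0=cZ+DZ.\qedhere
\end{align*}
\end{proof}

The obvious representation of $\g{s}$ on $T\oplus\R^\kappa$ induces on $\g{m}$ the metric $Q_\sigma$, which by~\eqref{eq:system} is slightly smaller than the given one. We make up the difference with one more summand, of fixed dimension.

\begin{proposition}\label{proposition:embedding}
Let $m_0=1+\dim\g{m}+r+\kappa$. For large $\kappa$ there is an isometric homomorphism $\psi\colon\g{s}\to\g{n}_{m_0}$. For each triple $E$ as above there is a diagonal matrix $\tilde E$, depending linearly on $E$, such that
\[
[\tilde E,\psi(U)]=\psi(EU)\quad\text{for all }U\in\g{s},\qquad\tr\tilde E^2=|E_{\g{m}}|^2+|E_T|^2+|h|^2 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal{F}$ be the space of symmetric endomorphisms of $\g{m}$ that commute with $E_{\g{m}}$ for all $(E_{\g{m}},E_T)\in\Dd$. Put $\Lambda(X)=\Delta^{-1}\circ\lambda(X,\cdot)\circ\Delta$. For a positive definite $F\in\mathcal{F}$, define an action of $\g{m}$ on $\R\oplus\g{m}$ by
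\[
\pi(X)(t,X')=\bigl(0,\ \kappa^{-1/2}\,tFX+F\Lambda(X)F^{-1}X'\bigr).
\]
This is a representation by~\eqref{eq:affine}, and $[0\oplus E_{\g{m}},\pi(X)]=\pi(E_{\g{m}}X)$. We have
\[
\kappa Q_\pi=F^2+K(F,\sqrt\kappa\,\lambda),
\]
where $K$ takes values in $\mathcal{F}$, is smooth in $F$ and is quadratic in its second argument. By~\eqref{eq:system}, the equation $Q_\pi+Q_\sigma=\id$ reads
\[
F^2+K(F,\sqrt\kappa\,\lambda)=\id+\delta_{\g{m}}-2\Ric_\lambda .
\]
By (H3), it tends to $F^2=\id+\Delta$ as $\kappa\to\infty$. Squaring is a diffeomorphism of the positive definite cone of $\mathcal{F}$. So the implicit function theorem gives a solution $F$ for all large $\kappa$.

On $(\R\oplus\g{m})\oplus T\oplus\R^\kappa$ define
\[
\psi(X+Y+Z)=\begin{pmatrix}\pi(X)&0&0\\0&\sigma(X)&Z\\0&0&Y\end{pmatrix},\qquad
\tilde E=(0\oplus E_{\g{m}})\oplus E_T\oplus h .
\]
Then $\psi$ is an isometric homomorphism, and $\tilde E$ has the stated properties. Order the bases of $\R\oplus\g{m}$ and $T$ by decreasing eigenvalue of $0\oplus\Delta$ and $\delta^0_T$, respectively. Since $\Delta$ is positive definite, $\pi(X)$ and $\sigma(X)$ become strictly upper triangular.
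\end{proof}

\section{Proof of the Main Theorem}\label{section:main}

Connected subgroups of $A_mN_m$ are closed and simply connected, so it suffices to argue with Lie algebras. Observe that a subalgebra of $\g{n}_m$ containing a copy of $\g{n}_k$ has codimension at most
\begin{equation}\label{eq:codimension}
\binom m2-\binom k2\leq(m-k)\,m .
\end{equation}

\begin{proof}[Proof of the Main Theorem~(\ref{main:1})]
Choose an orthonormal basis of the Lie algebra $\g{l}$ of $L$ that diagonalizes a symmetric positive definite derivation, and build the model of Section~\ref{section:model}. Apply Proposition~\ref{proposition:solution} with $\tau=1/\kappa$ and $\varepsilon=\kappa^{-3/4}$. Then (H1)--(H3) hold. By Propositions~\ref{proposition:soliton} and~\ref{proposition:embedding}, for all large $\kappa$ we obtain a nilsoliton $\g{s}$ that is isometrically embedded in $\g{n}_m$, where $m=m_0$. As $\kappa$ varies, $m$ takes all sufficiently large values.

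The orthogonal complement of $\g{l}$ in $\g{s}$ is an ideal, and the bracket induced on $\g{l}$ is $\varepsilon\mu$. So $\g{l}$ is a retract homothetic to $(\g{l},\mu)$.

By~\eqref{eq:codimension}, the codimension of $\g{s}$ is at most $bm$, where $b=m-k=\dim\g{m}+2r+2$. In a given dimension there are only finitely many possible sets of triples~\eqref{eq:triples}, and we may fix one $d$ for each of them. Hence $b$ can be bounded in terms of $\dim L$.
\end{proof}

There is an additional difficulty in the Einstein case. The abelian part of an Einstein extension of $\g{s}$ contains $D$. For a copy of $\g{b}\oplus\g{l}$ to be totally geodesic, the quadratic form of $D$ on the copy of $\g{l}$ must come from an element of $\g{b}$. A single model does not achieve this in general, so we embed $\g{l}$ diagonally into several models.

\begin{proof}[Proof of the Main Theorem~(\ref{main:2})]
Let $\g{b}\oplus\g{l}$ be the Lie algebra of $L$, let $\mu$ be the bracket of $\g{l}$, and let $\ad(H_0)$, $H_0\in\g{b}$, be positive definite on $\g{l}$. We may assume that $\g{l}\neq0$, since otherwise we replace $L$ by $L\times\R H^2$. Choose an orthonormal basis of $\g{l}$ that diagonalizes $\ad(\g{b})$. Then $\ad(\g{b})|_{\g{l}}\subset\g{t}$. All the estimates below refer to $\kappa\to\infty$, with constants depending on $L$ and on the models.

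\smallskip
\emph{Step 1: the nilsoliton.} The positive definite elements form an open cone in $\g{t}$, in which rational points are dense. So there is a basis $d^1,\dots,d^\ell$ of $\g{t}$ such that the entries of each $d^i$ are positive multiples of $4n$, and $\ad(H_0)|_{\g{l}}$ is a combination of the $d^i$ with positive coefficients.

Let $(\g{m}^i,T^i,\Dd^i)$ be the model built from $d^i$. Let $\delta^i\in\Dd^i$ be the element given by Proposition~\ref{proposition:solution} for $\tau=1/\kappa$; recall that it does not depend on $\varepsilon$. Its restriction to $\g{l}$ lies in $\g{t}$ and converges to a positive multiple of $d^i$. Hence, for large $\kappa$, there are numbers $a_i>0$ and a positive multiple $H$ of $H_0$ such that
\begin{equation}\label{eq:average}
\sum_ia_i=1,\qquad\frac12\sum_ia_i\,\delta^i|_{\g{l}}=\ad(H)|_{\g{l}} .
\end{equation}
The $a_i$ converge to positive limits, and $H$ stays bounded.

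Apply Proposition~\ref{proposition:solution} to the $i$-th model with $\tau=1/\kappa$ and $\varepsilon_i=a_i^{-1/2}\kappa^{-3/4}$. Put $R=\dim\g{b}+1$, and form the direct sums
\[
\g{m}=\bigoplus_i\g{m}^i,\qquad T=\bigoplus_iT^i\oplus\R^R .
\]
Here $\g{m}^i$ acts only on $T^i$, and $\delta$ is the sum of the $\delta^i$ and of zero on $\R^R$. Let $\Dd$ be the sum of the $\Dd^i$ and of the diagonal matrices on $\R^R$. Then (H1)--(H3) hold. Let $\g{s}$, $c$ and $D$ be as in Proposition~\ref{proposition:soliton}.

\smallskip
\emph{Step 2: the copy of $\g{l}$.} Each $\g{m}^i$ contains a copy of $\g{l}$ with bracket $\varepsilon_i\mu$, and the sum of these copies is a retract of $\g{s}$. Define
\[
\phi\colon\g{l}\to\g{s},\qquad\phi(X)=(\varepsilon_1^{-1}X,\dots,\varepsilon_\ell^{-1}X).
\]
Each component of $\phi$ is a homothety from $(\g{l},\mu)$ onto the corresponding copy. So $\phi$ is a homomorphism that preserves the Levi-Civita connections, and $\phi(\g{l})$ is totally geodesic in $\g{s}$. By~\eqref{eq:average},
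\begin{equation}\label{eq:phi}
\langle\phi X,\phi Y\rangle=\kappa^{3/2}\langle X,Y\rangle,\qquad
\langle D\phi X,\phi Y\rangle=\kappa^{3/2}\langle[H,X],Y\rangle .
\end{equation}

\smallskip
\emph{Step 3: the copy of $\g{b}$.} By Lemma~\ref{lemma:restriction}, we can extend $\ad(A)|_{\g{l}}$ to an element of each $\Dd^i$, linearly in $A\in\g{b}$ and independently of $\kappa$. Let $\xi$ be a linear map from $\g{b}$ to the diagonal matrices on $\R^R$. These extensions, together with $\xi(A)$ and $h=0$, define a derivation $\iota(A)$ of $\g{s}$ such that $\iota(A)\phi X=\phi[A,X]$.

We claim that, for large $\kappa$, we can choose $\xi$ so that
\begin{equation}\label{eq:iota}
\tr_{\g{s}}\iota(A)=\kappa^{3/2}\langle H,A\rangle,\qquad
\tr_{\g{s}}\iota(A)^2=|c|\,\kappa^{3/2}|A|^2\qquad(A\in\g{b}).
\end{equation}
Indeed, the left-hand sides are $\kappa\tr\xi(A)+O(\kappa)|A|$ and $\kappa|\xi(A)|^2+O(\kappa)|A|^2$, where the error terms do not involve $\xi$. So the first equation prescribes the linear form $\tr\xi(A)$, which is $O(\kappa^{1/2})|A|$. The second one then prescribes the squared norm of the traceless part $\xi^0(A)$ of $\xi(A)$, namely a quadratic form
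\begin{equation}\label{eq:xi}
|\xi^0(A)|^2=\bigl(\tfrac12+o(1)\bigr)\kappa^{3/2}|A|^2 .
\end{equation}
This form is positive definite for large $\kappa$. The traceless diagonal matrices on $\R^R$ form a space of dimension $\dim\g{b}$, so the claim follows.

\smallskip
\emph{Step 4: the Einstein extension.} Let $\g{e}=\R D+\iota(\g{b})$. By Theorem~\ref{theorem:known}~(\ref{theorem:known:1}), $\g{e}\ltimes\g{s}$ is Einstein for the metric $|E|^2=|c|^{-1}\tr_{\g{s}}E^2$ on $\g{e}$. By~\eqref{eq:phi} and~\eqref{eq:iota}, the map $A+X\mapsto\iota(A)+\phi X$ is a homothety from $\g{b}\oplus\g{l}$ onto a subalgebra $\g{h}$ of $\g{e}\ltimes\g{s}$.

Let us check that $\g{h}$ is totally geodesic. By~\eqref{eq:koszul}, for $E\in\g{e}$ and $U,U'\in\g{s}$ we have
\[
\nabla_E=0,\qquad\nabla_UE=-EU,\qquad\langle\nabla_UU',E\rangle=\langle EU,U'\rangle,
\]
and the $\g{s}$-component of $\nabla_UU'$ is given by the connection of $\g{s}$. In view of Step~2, it is enough to show that $\langle E\phi X,\phi Y\rangle=0$ whenever $E\in\g{e}$ is orthogonal to $\iota(\g{b})$.

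Equation~\eqref{eq:orthogonal} gives $\tr_{\g{s}}(D\,\iota(A))=|c|\tr_{\g{s}}\iota(A)$. Together with~\eqref{eq:iota}, this yields
\[
\langle D,\iota(A)\rangle=\kappa^{3/2}\langle H,A\rangle=\langle\iota(H),\iota(A)\rangle .
\]
So the orthogonal complement of $\iota(\g{b})$ in $\g{e}$ is spanned by $D-\iota(H)$. By~\eqref{eq:phi}, we have $\langle(D-\iota(H))\phi X,\phi Y\rangle=0$, as required.

\smallskip
\emph{Step 5: the embedding.} Let $E=xD+\iota(A)$, with $x\in\R$ and $A\in\g{b}$. Then $|E_{\g{m}}|=O(|x|+|A|)$. On $\R^R$ the component $D_T$ is scalar, so $|E_T|\geq|\xi^0(A)|$. Restricting to $T^1$, we also get $|E_T|\geq|c||x|-O(|x|+|A|)$. By~\eqref{eq:xi}, there is a constant $\eta>0$ such that
\[
|E_T|\geq\eta\,\kappa^{3/4}(|x|+|A|)
\]
for large $\kappa$. Let $\tilde E^0$ be the traceless part of the matrix $\tilde E$ of Proposition~\ref{proposition:embedding}. By~\eqref{eq:norm},
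\[
\frac{\tr_{\g{s}}E^2}{\kappa-1}-\tr(\tilde E^0)^2\ \geq\ \frac{|E_T|^2}{\kappa-1}-|E_{\g{m}}|^2 ,
\]
and for large $\kappa$ the right-hand side is positive unless $E=0$.

Thus the left-hand side is a positive definite quadratic form on $\g{e}$, and $\dim\g{e}\le R$. We can therefore write it as $\tr\zeta(E)^2$, where $\zeta$ is a linear map from $\g{e}$ to the traceless diagonal matrices of size $R+1$. Put $m=m_0+R+1$ and define
\[
\g{e}\ltimes\g{s}\to\g{a}_m\oplus\g{n}_m,\qquad E+U\mapsto\bigl(\tilde E^0+\psi(U)\bigr)\oplus\zeta(E).
\]
This is a homomorphism by Proposition~\ref{proposition:embedding}. It is isometric by~\eqref{eq:ambient}, since $2/(\kappa-1)=|c|^{-1}$.

By~\eqref{eq:codimension}, its image has codimension at most $bm$, where $b=m-k+1$ does not depend on $\kappa$. As before, $m$ takes all sufficiently large values. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corollary:einstein}, \ref{corollary:nilsoliton} and~\ref{corollary:quotient}]
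The equivalences in the first two corollaries follow from the Main Theorem, Theorem~\ref{theorem:known} and Proposition~\ref{proposition:necessary}. For the last assertion of Corollary~\ref{corollary:nilsoliton}, choose an inner product that makes the grading orthogonal.

For Corollary~\ref{corollary:quotient}, it suffices by the Main Theorem~(\ref{main:1}) to show that every nilpotent metric Lie algebra $\g{l}$ is a Riemannian quotient of a graded one. Let $\g{l}$ be $s$-step nilpotent, and let $\g{f}=\g{f}_1\oplus\dots\oplus\g{f}_s$ be the free $s$-step nilpotent Lie algebra on the vector space $\g{f}_1=\g{l}$. Let $P\colon\g{f}\to\g{l}$ be the natural homomorphism, and put $P_j=P|_{\g{f}_j}$.

Choose inner products on $\g{f}_2,\dots,\g{f}_s$ so large that $\id-\sum_{j\geq2}P_jP_j^t$ is positive definite. Since $P_1$ is bijective, there is an inner product on $\g{f}_1$ for which this operator equals $P_1P_1^t$. The orthogonal sum of these inner products makes $\g{f}$ graded and gives $PP^t=\id$. Hence $P$ is a Riemannian submersion.
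\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} C.~B\"ohm, R.~A.~Lafuente, Non-compact Einstein manifolds with symmetry, \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 591--651.

\bibitem{DST} M.~Dom\'inguez-V\'azquez, V.~Sanmart\'in-L\'opez, H.~Tamaru, Codimension one Ricci soliton subgroups of solvable Iwasawa groups, \emph{J. Math. Pures Appl.} \textbf{152} (2021), 69--93.

\bibitem{He} J.~Heber, Noncompact homogeneous Einstein spaces, \emph{Invent. Math.} \textbf{133} (1998), 279--352.

\bibitem{JaE} M.~Jablonski, Einstein solvmanifolds as submanifolds of symmetric spaces, arXiv:1810.11077.

\bibitem{JaS} M.~Jablonski, Survey: homogeneous Einstein manifolds, arXiv:2111.09782.

\bibitem{KP} M.~M.~Kerr, T.~L.~Payne, Attached submanifolds beyond symmetric spaces, arXiv:2601.13461.

\bibitem{Ki} A.~D.~King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math. Oxford} \textbf{45} (1994), 515--530.

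\bibitem{La01} J.~Lauret, Ricci soliton homogeneous nilmanifolds, \emph{Math. Ann.} \textbf{319} (2001), 715--733.

\bibitem{La09} J.~Lauret, Einstein solvmanifolds and nilsolitons, \emph{Contemp. Math.} \textbf{491} (2009), 1--35.

\bibitem{La10} J.~Lauret, Einstein solvmanifolds are standard, \emph{Ann. of Math.} \textbf{172} (2010), 1859--1877.

\bibitem{La11} J.~Lauret, Ricci soliton solvmanifolds, \emph{J. Reine Angew. Math.} \textbf{650} (2011), 1--21.

\bibitem{MT} F.~Mizoguchi, H.~Tamaru, Nilpotent Lie algebras obtained by quivers and Ricci solitons, preprint (2024).

\bibitem{Ni08} Y.~Nikolayevsky, Einstein solvmanifolds with free nilradical, \emph{Ann. Global Anal. Geom.} \textbf{33} (2008), 71--87.

\bibitem{Ni11} Y.~Nikolayevsky, Einstein solvmanifolds and the pre-Einstein derivation, \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 3935--3958.

\bibitem{NP} Y.~Nikolayevsky, J.~H.~Park, Einstein hypersurfaces in irreducible symmetric spaces, \emph{Ann. Mat. Pura Appl.} \textbf{202} (2023).

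\bibitem{Pa} T.~L.~Payne, The existence of soliton metrics for nilpotent Lie groups, \emph{Geom. Dedicata} \textbf{145} (2010), 71--88.

\bibitem{SL} V.~Sanmart\'in-L\'opez, Codimension one Ricci soliton subgroups of nilpotent Iwasawa groups, arXiv preprint (2022).

\bibitem{Sc} J.~Scheuneman, Affine structures on three-step nilpotent Lie algebras, \emph{Proc. Amer. Math. Soc.} \textbf{46} (1974), 451--454.

\bibitem{Ta} H.~Tamaru, Parabolic subgroups of semisimple Lie groups and Einstein solvmanifolds, \emph{Math. Ann.} \textbf{351} (2011), 51--66.

\bibitem{Wo} T.~H.~Wolter, Einstein metrics on solvable groups, \emph{Math. Z.} \textbf{206} (1991), 457--471.

\bibitem{ZZ} Y.~Zheng, S.~Zhu, Nilpotent Lie algebras obtained by ordered sets and Ricci solitons, arXiv:2606.24569.

\end{thebibliography}

\end{document}
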